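\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{A pigeonhole proof of the Kassabov--Matucci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassabov and Matucci proved that the residual finiteness growth of a non-abelian free group is at least of order $n^{2/3}$, using a theorem of Lucchini on permutation groups. We give a short, self-contained proof that uses only the pigeonhole principle and the fact that a nonempty reduced word is nontrivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_k$ be the free group of rank $k\ge 2$, with a fixed basis containing $x$ and $y$. Write $|w|$ for word length. A finite group $G$ \emph{detects} $w\in\FF_k$ if $\varphi(w)\neq 1$ for some homomorphism $\varphi\colon\FF_k\to G$. The residual finiteness growth of $\FF_k$, introduced by Bou-Rabee~\cite{B}, is
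\[
F_{\FF_k}(\ell)=\max_{w\ne 1,\ |w|\le \ell}\ \min\{\,|G| : G \text{ detects } w\,\}.
\]
We write $f_1\succeq f_2$ if there is a constant $C$ with $Cf_1(C\ell)\ge f_2(\ell)$ for all $\ell$. Changing the finite generating set changes word lengths by a bounded factor, so it does not affect bounds of this form. A word is a \emph{law} for $G$ if $G$ does not detect it. Thus lower bounds for $F_{\FF_k}$ come from short nontrivial words that are laws for all small groups.

\subsection*{Previous results}
Bou-Rabee and McReynolds~\cite{BM} proved $F_{\FF_k}(\ell)\succeq \ell^{1/3}$ by taking an iterated commutator of conjugates of $x,x^2,\dots,x^n$. Kassabov and Matucci~\cite{KM} improved this to
\begin{equation}\label{eq:KM}
F_{\FF_k}(\ell)\succeq \ell^{2/3}.
\end{equation}
They showed that such a word, of length at most $4n^2(n+1)$, is a law for all groups of order at most $n^2/9$. Their key tool is Lucchini's theorem~\cite{L} that a transitive permutation group of degree $d>1$ with cyclic point stabilizer has order at most $d^2-d$; see also Herzog and Kaplan~\cite{HK}.

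Stronger bounds are known through the classification of finite simple groups. Thom~\cite{T} obtained $F_{\FF_k}(\ell)\succeq \ell(\log \ell)^{2-\varepsilon}$, and Bradford and Thom~\cite{BT} obtained $F_{\FF_k}(\ell)\succeq \ell^{3/2}/(\log \ell)^{9/2+\varepsilon}$, for every $\varepsilon>0$. In the other direction, $F_{\FF_k}(\ell)=O(\ell^3)$ by work of Bou-Rabee~\cite{B} and Rivin~\cite{R}. To our knowledge, the simplest previous proof of \eqref{eq:KM} is the original one.

\subsection*{What is new}
We prove \eqref{eq:KM} without Lucchini's theorem or any other result on the structure of finite groups. The new step is to start the iterated commutator from the words $[x^a,y^a]$ instead of the powers $x^a$. The contribution is the proof; we do not improve the exponent.

Put $[u,v]=uvu^{-1}v^{-1}$ and $c_a=[x^a,y^a]$. Let $n=2^m$ with $m\ge0$, and start with the list $c_1,c_2,\dots,c_n$. A \emph{round} replaces a list $u_1,u_2,u_3,u_4,\dots$ by the list $[u_1,u_2],[u_3,u_4],\dots$, which is half as long. After $m$ rounds one word remains; call it $w_n$. For example,
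\[
w_4=\bigl[\,[c_1,c_2],\,[c_3,c_4]\,\bigr].
\]

\begin{theorem}\label{thm:law}
Let $n$ be a power of $2$. The word $w_n$ is nontrivial, has length at most $4n^3$, and is a law for every group of order less than $(n+1)^2$.
\end{theorem}

\begin{corollary}\label{cor:growth}
For all integers $k\ge2$ and $\ell\ge1$ we have $F_{\FF_k}(32\ell)>\ell^{2/3}$. In particular, \eqref{eq:KM} holds.
\end{corollary}

\section{The proof}

\begin{lemma}\label{lem:commute}
If $|G|<(n+1)^2$ and $g,h\in G$, then $g^a$ and $h^a$ commute for some $a\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Two of the $(n+1)^2$ products $g^ih^j$ with $0\le i,j\le n$ are equal. Hence $g^r=h^s$ for some integers $r,s$, not both zero, with $|r|,|s|\le n$. Put $a=\max(|r|,|s|)$. Then $g^a$ is a power of $h$, or $h^a$ is a power of $g$. Either way, $g^a$ and $h^a$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
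\emph{Law.} Let $\varphi\colon\FF_k\to G$ be a homomorphism with $|G|<(n+1)^2$. By Lemma~\ref{lem:commute}, applied to $\varphi(x)$ and $\varphi(y)$, some entry $c_a$ of the initial list lies in $\ker\varphi$. If $u$ or $v$ lies in $\ker\varphi$, then so does $[u,v]$. Hence every later list also has an entry in $\ker\varphi$, and so $\varphi(w_n)=1$.

\smallskip
\emph{Length.} The initial words have length at most $4n$, and each round multiplies the maximum length by at most $4$. So $|w_n|\le 4n\cdot4^m=4n^3$.

\smallskip
\emph{Nontriviality.} Call the two words
\[
c_a=x^ay^ax^{-a}y^{-a},\qquad c_a^{-1}=y^ax^ay^{-a}x^{-a}
\]
\emph{blocks of index $a$}. Whenever a round forms $uvu^{-1}v^{-1}$, the entries $u$ and $v$ are built from disjoint sets of indices. So, by induction on the rounds, $w_n$ is a nonempty product of blocks in which adjacent blocks have different indices.

Write this product out in $x$ and $y$. Where a block of index $a$ is followed by a block of index $b$, a power with exponent $-a$ meets a power with exponent $b$. If they are powers of the same letter, merge them into one power, with exponent $b-a\ne0$. Doing this at every junction leaves a nonempty product of nonzero powers, alternately of $x$ and of $y$. This is a reduced word, so $w_n\ne1$.
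\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Choose a power of two $n$ with $\ell^{1/3}\le n<2\ell^{1/3}$. By Theorem~\ref{thm:law}, $w_n\neq1$ and $|w_n|\le4n^3<32\ell$, and every group that detects $w_n$ has order at least $(n+1)^2>\ell^{2/3}$.
\end{proof}

\section{Remarks}

\subsection*{Why Lucchini's theorem is not needed}
The proof in \cite{KM} splits into cases according to the order of $g=\varphi(x)$. When this order is large, Lucchini's theorem shows that a small power of $g$ generates a normal subgroup of $G$. One then checks that both halves of the outermost commutator map into this abelian subgroup. Separately, conjugations must be inserted with care to keep the word nontrivial, because the powers of $x$ commute with each other.

Normality gives one power of $g$ that works for every $h=\varphi(y)$. This is more than an iterated commutator requires, since the entry that vanishes may depend on both $g$ and $h$. Lemma~\ref{lem:commute} uses exactly this freedom. The choice of the words $c_a$ also removes the need for conjugations.

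\subsection*{The lemma is sharp}
Let $p$ be an odd prime and $n=p-1$. The affine group of $\mathbb{Z}/p\mathbb{Z}$ has order $p(p-1)<(n+1)^2$. Take $g(t)=\zeta t$, with $\zeta$ a primitive root, and $h(t)=t+1$. Then $g^a$ and $h^a$ commute if and only if $a(\zeta^a-1)\equiv0\pmod p$. The least positive solution is $a=n$.

\subsection*{Sources of the ingredients}
Combining words by a balanced iterated commutator is a known device, used in \cite{H,BM,KM} and stated in general form in \cite[Lemma~2.2]{KT}. The count in Lemma~\ref{lem:commute} is the standard argument that two large subgroups of a finite group intersect nontrivially. The nontriviality of $w_n$ is an instance of the classical fact that the commutators $[x^i,y^j]$ with $i,j\ne0$ freely generate a free group; see \cite[Chapter~I, \S1.3]{S}. Section~2 does not rely on any of these references.

\end{document}
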